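# Moderate deviations for fully coupled slow–fast reaction–diffusion equations with multiplicative noise, in all scaling regimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a moderate deviation principle and a central limit theorem for a slow–fast system of stochastic reaction–diffusion equations on an interval. Both equations carry multiplicative space-time white noise, all coefficients depend on both components, and the two small parameters may vanish at any relative rate. If the fast noise is nondegenerate, the fast drift need only be dissipative at infinity. The result extends a theorem of Gasteratos, Salins and Spiliopoulos and corrects its rate function.

## 1. Introduction

On $H=L^2(0,L)$, consider

$$
\begin{aligned}
dX&=(A_1X+f(X,Y))\,dt+\sqrt\epsilon\,\sigma_1(X,Y)\,dW_1, &X_0&=x_0,\\
dY&=\delta^{-1}(A_2Y+g(X,Y))\,dt+\delta^{-1/2}\sigma_2(X,Y)\,dW_2, &Y_0&=y_0.
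\end{aligned}\tag{1}
$$

Here $W_1,W_2$ are independent cylindrical Wiener processes. We write $f(x,y)$ for the function $\xi\mapsto f(\xi,x(\xi),y(\xi))$, and likewise for the other coefficients. The $\sigma_i$ act by multiplication. As $\epsilon,\delta\to0$, the slow component approaches the solution $\bar X$ of an averaged equation. We study moderate deviations from this limit.

**Previous results.** The strongest moderate deviation principle (MDP) for (1) known to me is that of Gasteratos, Salins and Spiliopoulos [1, Theorem 3.3]. They restrict to additive fast noise, citing the lack of a regularity theory for the associated Poisson equation.

Qian and Yin [2] recently proved MDPs, allowing degenerate covariance, for evolution equations in a fast Markov environment with $\delta=\epsilon$. Their environment is either unaffected by the slow variable or has finitely many states, so a fast SPDE with feedback is not covered.

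For slow–fast SPDEs, central limit theorems are known with additive fast noise [3, 4, 5]. With multiplicative noise, averaging is proved in [6], and large deviations for $\delta\ll\epsilon$ in [7]. Finite-dimensional MDPs appear in [8, 9, 10]. Hong, Li and Li [10] describe the regime $\delta/\epsilon\to\infty$ as open.

**What is new.** Let $\lambda$ be the first eigenvalue of $-A_2$.

| | Theorem 3.3 of [1] | This paper |
|---|---|---|
| Fast noise | $\sigma_2\equiv1$ | bounded, depending on $X$ and $Y$ |
| Regimes | $\lim\delta/\epsilon<\infty$ | all, including $\epsilon=0$ |
| Fast drift | $3\sup\lvert\partial_{\mathrm y}g\rvert<\lambda$ | $\sup\partial_{\mathrm y}g<\lambda$; for nondegenerate $\sigma_2$, only dissipativity at infinity |
| Slow noise | Lipschitz, $0<c_1\le\sigma_1\le c_2$ | any Lipschitz $\sigma_1$ |
| Regularity of $f,g$ | two or three bounded derivatives | Lipschitz, directionally differentiable |
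| Initial data | positive Sobolev regularity | $L^2$ |
| Topology | $C([0,T];H)$ | also $C([0,T]\times[0,L])$ if $\sigma_1$ is bounded |

The rate function also differs. The one in [1] uses the average of $\partial_{\mathrm x}f$, whereas ours uses the derivative of the averaged drift, as do [2, 5] in their settings. Section 7 gives a linear counterexample to the formula of [1]. It also shows that our two boundedness assumptions cannot be dropped.

**Method.** We combine Khasminskii's frozen process with a Gordin-type martingale decomposition on blocks of length $\delta$. The corrector is never differentiated. A short-time Poincaré inequality shows that the resulting martingale is a stochastic integral with a bounded integrand.

## 2. The theorem

We write $\|\cdot\|$ for the norm of $H$ or $H^2=H\times H$, and $\|\cdot\|_\infty$ for the norm of $L^\infty(0,L)$.

**(H1)** As in [1], the $A_i$ are self-adjoint realizations of uniformly elliptic second-order operators with continuous coefficients and Dirichlet, Neumann or Robin conditions. The orthonormal eigenfunctions $e_{i,j}$ of $-A_i$, with eigenvalues $\lambda_{i,j}$, are uniformly bounded, and $\lambda=\lambda_{2,1}>0$.

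Moving a linear term from $A_1$ to $f$, we may assume $\lambda_{1,1}>0$. Put $S_i(t)=e^{tA_i}$. We use only that $S_2$ preserves positivity and that

$$
\lambda_{i,j}\ge cj^2,\qquad \|e_{i,j}\|_\infty\le C,\qquad \|e_{i,j}'\|_\infty\le C\lambda_{i,j}^{1/2}.\tag{2}
$$

The last bound follows from the eigenvalue equation by interpolation.

**(H2)** The Borel functions $f,g,\sigma_1,\sigma_2$ of $(\xi,\mathrm x,\mathrm y)$ are Lipschitz in $(\mathrm x,\mathrm y)$ uniformly in $\xi$, and are square integrable in $\xi$ at $(0,0)$. The function $\sigma_2$ is bounded. The functions $f,g,\sigma_2$ have one-sided directional derivatives in $(\mathrm x,\mathrm y)$ everywhere.

**(H3)** There are $\kappa<\lambda$ and $K\ge0$ such that

$$
(g(\xi,\mathrm x,\mathrm y)-g(\xi,\mathrm x,\mathrm y'))(\mathrm y-\mathrm y')\le\kappa(\mathrm y-\mathrm y')^2+K,
$$

and either $K=0$ or $\inf|\sigma_2|>0$.

For example, $g=b\sin(\mathrm y-\mathrm x)$ with $\sigma_2=2+\cos(\mathrm x+\mathrm y)$ is allowed for every $b\in\mathbb R$.

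Solutions are understood in the mild sense. Their existence, uniqueness and finiteness of all moments are standard [11]. Let $Y^{x,y}$ solve the *frozen equation*

$$
dY=(A_2Y+g(x,Y))\,dt+\sigma_2(x,Y)\,dW_2,\qquad Y_0=y,\tag{3}
$$

and let $P^x_t$ be its semigroup. Section 4 shows that it has a unique invariant law $\mu^x$, and that the following objects are well defined:

$$
\begin{gathered}
\bar f(x)=\int f(x,y)\,\mu^x(dy),\qquad \bar f'(x;v)=\lim_{\tau\downarrow0}\frac{\bar f(x+\tau v)-\bar f(x)}{\tau},\\
\tilde f=f-\bar f,\qquad \Phi(x,y)=\int_0^\infty P_t^x[\tilde f(x,\cdot)](y)\,dt,\qquad \bar\sigma(x)=\Big(\int\sigma_1(x,y)^2\mu^x(dy)\Big)^{1/2},\\
\langle\mathcal C(x)\chi,\chi\rangle=2\int\langle\tilde f(x,y),\chi\rangle\langle\Phi(x,y),\chi\rangle\,\mu^x(dy).
\end{gathered}
$$

The map $\bar f$ is Lipschitz, $\bar\sigma(x)\in H$, and $\mathcal C(x)$ is a bounded nonnegative self-adjoint operator. Let $\bar X$ solve $\partial_t\bar X=A_1\bar X+\bar f(\bar X)$ with $\bar X_0=x_0$.

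Let $\epsilon\ge0$, $\delta>0$ and $h\ge1$ be sequences, indexed by a suppressed $n$, such that

$$
a:=h\sqrt{\epsilon+\delta}\to0,\qquad \alpha_n:=\sqrt{\tfrac{\epsilon}{\epsilon+\delta}}\to\alpha,\qquad \beta_n:=\sqrt{\tfrac{\delta}{\epsilon+\delta}}\to\beta.
$$

For $v\in L^2(0,T;H^2)$, let $\psi^v$ solve

$$
\partial_t\psi=A_1\psi+\bar f'(\bar X;\psi)+\alpha\,\bar\sigma(\bar X)v_1+\beta\,\mathcal C(\bar X)^{1/2}v_2,\qquad\psi_0=0.\tag{4}
$$

**Theorem.** *Assume (H1)–(H3), let $x_0,y_0\in H$, and put $\eta=(X-\bar X)/a$. Let $\mathcal E=C([0,T];H)$. If $\sigma_1$ is bounded, one may instead take $\mathcal E=C([0,T]\times[0,L])$.*

*(a) If $h\to\infty$, then $\eta$ satisfies the large deviation principle (LDP) in $\mathcal E$ with speed $h^2$ and good rate function*

$$
I(\psi)=\inf\Big\{\tfrac12\int_0^T\|v_t\|^2dt:\ \psi^v=\psi\Big\}.
$$

*(b) If $h=1$, then $\eta$ converges in law in $\mathcal E$ to the solution of (4) with $v_i\,dt$ replaced by $dW_i$.*

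If $f,g,\sigma_2$ are differentiable, then $\bar f'(x;v)=D\bar f(x)v$ is linear in $v$. If also $\alpha>0$ and $0<c_1\le\sigma_1\le c_2$, minimizing over $v$ gives

$$
I(\psi)=\frac12\int_0^T\Big\|\big(\alpha^2\bar\sigma(\bar X)^2+\beta^2\mathcal C(\bar X)\big)^{-1/2}\big(\partial_t\psi-A_1\psi-D\bar f(\bar X)\psi\big)\Big\|^2dt\tag{5}
$$

for $\psi\in W^{1,2}(0,T;H)\cap L^2(0,T;D(A_1))$ with $\psi_0=0$, and $I=\infty$ otherwise.

## 3. Tools

"Gronwall's lemma" includes its version with a weakly singular kernel. For $b\in H$ acting by multiplication, (2) gives

$$
\|S_i(t)b\|_{HS}\le Ct^{-1/4}e^{-ct}\|b\|,\qquad \|S_i(t)\|_{H\to L^\infty}+\|S_i(t)\|_{L^1\to H}\le Ct^{-1/4}.\tag{6}
$$

### Changes of measure

We use the augmented filtration $(\mathcal F_t)$ of $W=(W_1,W_2)$ on $[0,T+1]$. Let $\mathcal Q(\ell)$ be the set of measures

$$
dQ=\exp\Big(\int\langle u,dW\rangle-\tfrac12\int\|u\|^2dt\Big)d\mathbb P,
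$$

where $u=(u_1,u_2)$ is predictable and $\int\|u\|^2dt\le\ell$ almost surely. Under $Q$, the process $W^Q=W-\int_0^\cdot u\,dt$ is a cylindrical Wiener process. The density has all moments, and its second moment is at most $e^\ell$. Hence $Q(\mathsf A)^2\le e^\ell\,\mathbb P(\mathsf A)$ for every event $\mathsf A$.

The following lemma is a form of the entropy argument of Föllmer and of Boué and Dupuis [12].

**Lemma 1.** *If $\ell>0$ and $Q(\mathsf A)\le1/4$ for all $Q\in\mathcal Q(\ell)$, then $\mathbb P(\mathsf A)\le e^{-\ell/8}$.*

*Proof.* Suppose $p=\mathbb P(\mathsf A)>0$. Let $\tilde Q$ have density $Z=\frac12+\frac1{2p}1_{\mathsf A}\in[\frac12,\frac1p]$. By martingale representation, $Z$ is the stochastic exponential of a square-integrable $u$. Girsanov's theorem gives

$$
\tfrac12E^{\tilde Q}\int\|u\|^2dt=E^{\tilde Q}\log Z\le\log(1/p).
$$

Stop $u$ when $\int_0^t\|u\|^2$ reaches $\ell$. The resulting $Q\in\mathcal Q(\ell)$ agrees with $\tilde Q$ on the event that no stopping occurs. Thus $\frac12\le\tilde Q(\mathsf A)\le\frac14+2\ell^{-1}\log(1/p)$. ∎

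Call a sequence of real random variables $\zeta_n$ **negligible** if

$$
\sup_{Q\in\mathcal Q(Nh^2)}E^Q|\zeta_n|\to0\quad\text{for every }N.
$$

This implies convergence to zero in probability. If $h\to\infty$, Lemma 1 also gives $h^{-2}\log\mathbb P(|\zeta_n|>\gamma)\to-\infty$ for every $\gamma>0$.

Write $|\zeta|_q=(E\|\zeta\|^q)^{1/q}$, with expectation under the measure in use. Let $Q\in\mathcal Q(\ell)$ and $q\ge2$. Split $dW=dW^Q+u\,dt$ and apply the Burkholder, Cauchy–Schwarz and Minkowski inequalities. For predictable $\Psi$, this gives

$$
\Big|\int\Psi\,dW\Big|_q\le(C_q+\sqrt\ell)\Big(\int\big|\,\|\Psi_s\|_{HS}\big|_q^2\,ds\Big)^{1/2}.\tag{7}
$$

Here $\ell$ may be replaced by any almost sure bound on $\int1_{\{\Psi_s\ne0\}}\|u_s\|^2ds$.

**Lemma 2.** *Let $Q\in\mathcal Q(\ell)$ and $J_t=\int_0^tS_i(t-s)B_s\,dW_s$ for $t\le T+1$, with $B$ predictable. Put $[B]=\sup_j\|B^*e_{i,j}\|$ and $b=(1+\sqrt\ell)\sup_s|[B_s]|_{32}$.*

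*(i) We have $|J_t-J_{t'}|_{32}\le Cb|t-t'|^{1/4}$. The norm of $J$ in $C^{1/16}([0,T+1];D((-A_i)^{1/8}))$ is at most $Cb$ in $L^{32}(Q)$.*

*(ii) If $\|B_s\|_{\rm op}\le1$, the norm of $J$ in $C^{1/8}([0,T+1]\times[0,L])$ is at most $C(1+\sqrt\ell)$ in $L^{32}(Q)$.*

*For integrals against $W^Q$, the same bounds hold with $\ell=0$.*

Note that $[B]\le C\|b_0\|$ when $B$ is multiplication by $b_0\in H$.

*Proof.* Drop the index $i$ and put $k_j(t)=e^{-\lambda_jt}1_{t\ge0}$. Then $\int|k_j(t-s)-k_j(t'-s)|^2ds\le|t-t'|\wedge\lambda_j^{-1}$. For $\theta\in\{0,1/8\}$, (2) gives

$$
\sum_j\lambda_j^{2\theta}\big(|t-t'|\wedge\lambda_j^{-1}\big)\le C|t-t'|^{1/2-2\theta},\qquad
\sum_j\frac{|e_j(\xi)-e_j(\xi')|^2}{\lambda_j}\le C|\xi-\xi'|.
$$

By (7), $|(-A)^\theta(J_t-J_{t'})|_{32}\le Cb|t-t'|^{1/4-\theta}$. In case (ii), apply (7) to $J_t(\xi)=\int\langle B_s^*\sum_jk_j(t-s)e_j(\xi)e_j,dW_s\rangle$ to get

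$$
|J_t(\xi)-J_{t'}(\xi')|_{32}\le C(1+\sqrt\ell)\big(|t-t'|^{1/4}+|\xi-\xi'|^{1/2}\big).
$$

Kolmogorov's criterion finishes both cases. ∎

### Two estimates for the fast equation

Let $Y,Y'$ solve (3) with the same Wiener process and with adapted processes $x_t,x'_t$ in place of $x$. Allow an additional drift $w_t$ in the equation for $Y$. By (6) and Gronwall's lemma,

$$
\sup_{t\le\tau}|Y_t-Y'_t|_2\le C_\tau\Big(|Y_0-Y_0'|_2+\sup_{t\le\tau}|x_t-x_t'|_2+\Big|\int_0^\tau\|w_t\|dt\Big|_2\Big).\tag{8}
$$

Next, fix $\kappa'\in(\kappa\vee0,\lambda)$ and put $\omega=\lambda-\kappa'$. By (H3),

$$
g(\xi,\mathrm x,\mathrm y)-g(\xi,\mathrm x,\mathrm y')=V\cdot(\mathrm y-\mathrm y')+r,\qquad -C\le V\le\kappa',\quad|r|\le C.\tag{9}
$$

Indeed, take $V$ to be the difference quotient when $(\mathrm y-\mathrm y')^2>K/(\kappa'-\kappa)$, and zero otherwise. If $K=0$, then $r=0$.

Suppose that $dD=((A_2+V_t)D+w_t)\,dt+b_t\,dW_2$, where $-C\le V_t\le\kappa'$ and $\|b_t\|\le C$. The stochastic convolution $Z$ of $b$ has all moments bounded uniformly in time, by (6). The energy inequality for $D-Z$ gives

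$$
\|D_t-Z_t\|\le e^{-\omega t}\|D_0\|+\int_0^te^{-\omega(t-s)}\big(\|w_s\|+C\|Z_s\|\big)ds.
$$

Therefore

$$
|D_t|_q\le e^{-\omega t}|D_0|_q+C_q\Big(1+\sup_{s\le t}|w_s|_q\Big).\tag{10}
$$

## 4. The frozen equation

Constants in this section do not depend on $x$ or $y$.

**Proposition 3.** *We have $\operatorname{Lip}(P_t^x\varphi)\le Ce^{-ct}\operatorname{Lip}(\varphi)$ for all $t\ge0$.*

*Proof.* Bounded times are covered by (8). Put $d=\|y-y'\|$ and $D=Y^{x,y}-Y^{x,y'}$.

*Case $K=0$.* We use an $L^1$ contraction, as in [13]. We have

$$
dD=(A_2+V)D\,dt+\theta D\,dW_2
$$

with bounded predictable fields $V\le\kappa'$ and $\theta$. Keep these fields fixed. Replace $W_2$ by its first $m$ modes, and $A_2$ by $A^\nu=\nu^2(\nu-A_2)^{-1}-\nu$. Call the solution $\check D$.

For almost every $\xi$, $\check D_t(\xi)$ is a real Itô process with diffusion coefficient at most $C_m|\check D_t(\xi)|$. Apply Itô's formula to $(\check D^2+\varsigma)^{1/2}$. The second-order term is $O(\sqrt\varsigma)$, so it vanishes as $\varsigma\downarrow0$. Since $(\nu-A_2)^{-1}$ preserves positivity, $z_t(\xi)=E|\check D_t(\xi)|$ satisfies $\partial_tz\le(A^\nu+\kappa')z$. Multiplying by $z\ge0$ and integrating gives

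$$
\|z_t\|\le\exp\Big(\big(\kappa'-\tfrac{\lambda\nu}{\lambda+\nu}\big)t\Big)d.
$$

Let $\nu\to\infty$ and then $m\to\infty$. By (6), dominated convergence and Gronwall's lemma, $\check D_t\to D_t$ in $L^2(\Omega;H)$. Hence $E\|D_t\|_{L^1}\le Ce^{-\omega t}d$.

By (6) we also have

$$
|D_t|_2^2\le Ct^{-1/2}\|D_0\|_{L^1}^2+C\int_0^t(t-s)^{-1/2}|D_s|_2^2\,ds,\qquad t\le1,
$$

so $|D_1|_2\le C\|D_0\|_{L^1}$. The Markov property now gives $E\|D_{t+1}\|\le Ce^{-\omega t}d$.

*Case $\inf|\sigma_2|>0$.* We use coupling by change of measure, as in [14], and then a Harris argument in the style of [15]. Put $Y=Y^{x,y}$. On $[0,1]$, solve

$$
dZ=\Big(A_2Z+\frac{g(x,Y')-g(x,Y)}{1-t}\Big)dt+\frac{\sigma_2(x,Y')-\sigma_2(x,Y)}{1-t}\,dW_2,\qquad Z_0=y'-y,
$$

where $Y'_t=Y_t+(1-t)Z_t$. The coefficients vanish at $Z=0$ and are Lipschitz in $Z$ uniformly in $t$. Thus $|Z_t|_2\le Cd$. Moreover $Y'_1=Y_1$, and $Y'$ solves (3) from $y'$ with noise $dW_2-u_2\,dt$, where $u_2=Z/\sigma_2(x,Y')$.

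Stop $u_2$ when $\int\|u_2\|^2$ reaches $\ell$, and let $Q$ be the corresponding measure. Stopping has $\mathbb P$-probability at most $Cd^2/\ell$, and the relative entropy of $\mathbb P$ with respect to $Q$ is at most $Cd^2$. Apply the Bretagnolle–Huber inequality $\mathrm{TV}\le(1-e^{-\mathrm{Ent}})^{1/2}$ and let $\ell\to\infty$:

$$
\sup_{\mathsf A}|P_1^x(y,\mathsf A)-P_1^x(y',\mathsf A)|\le\mathsf v(d):=(1-e^{-Cd^2})^{1/2}.
$$

For $b\in(0,1)$, define

$$
\mathsf s(\varphi)=\sup_{y,y'}\frac{|\varphi(y)-\varphi(y')|}{1+b\|y-y'\|}.
$$

If $\mathsf s(\varphi)\le1$, then $\varphi_1(y)=\inf_z(\varphi(z)+b\|y-z\|)$ is $b$-Lipschitz and $0\le\varphi-\varphi_1\le1$. Use the total variation bound for $\varphi-\varphi_1$, and (8)–(10) for $\varphi_1$:

$$
|P_1^x\varphi(y)-P_1^x\varphi(y')|\le\mathsf v(d)+b\min\{Cd,\ e^{-\omega}d+C_0\}.
$$

Put $\gamma_0=(1+e^{-\omega})/2$. Choose $d_0$ such that $e^{-\omega}d+C_0\le\gamma_0d-1$ for $d\ge d_0$. Then choose $b$ with $\mathsf v(d_0)+bC_0<1$. The right side above is at most $\gamma(1+bd)$, where

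$$
\gamma=\max\{\gamma_0,\ 1-b,\ \mathsf v(d_0)+bC_0\}<1.
$$

It is also at most $Cd$. So $\mathsf s(P_1^x\varphi)\le\gamma\,\mathsf s(\varphi)$ and $\operatorname{Lip}(P_1^x\varphi)\le C\mathsf s(\varphi)$. Since $\mathsf s(\varphi)\le\operatorname{Lip}(\varphi)/b$, iteration proves the claim. ∎

By testing against unit vectors, Proposition 3 extends to $H$-valued $\varphi$. It gives a Wasserstein contraction for large $t$, and hence a unique invariant law $\mu^x$. By (9) with $\mathrm y'=0$ and (10),

$$
|Y_t^{x,y}|_q\le\|y\|+C_q(1+\|x\|),\qquad \int\|y\|^q\mu^x(dy)\le C_q(1+\|x\|)^q.
$$

For $1$-Lipschitz $\varphi$, we obtain

$$
\begin{gathered}
\|P_t^x\varphi(y)-\mu^x(\varphi)\|\le Ce^{-ct}(1+\|x\|+\|y\|),\\
\|P_t^x\varphi(y)-P_t^{x'}\varphi(y)\|+\|\mu^x(\varphi)-\mu^{x'}(\varphi)\|\le C\|x-x'\|.
\end{gathered}\tag{11}
$$

For the second line, put $s_j=j\wedge t$ and write

$$
P_t^x-P_t^{x'}=\sum_jP^{x'}_{s_j}\big(P^x_{s_{j+1}-s_j}-P^{x'}_{s_{j+1}-s_j}\big)P^x_{t-s_{j+1}}.
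$$

Apply (8) and Proposition 3 to each term, and then let $t\to\infty$.

It follows that $\bar f$ is Lipschitz, that $\|\Phi(x,y)\|\le C(1+\|x\|+\|y\|)$, and that $\Phi$ is Lipschitz in $y$ uniformly in $x$. For $0<\varrho\le1/2$, splitting the integral defining $\Phi$ at $c^{-1}\log(1/\varrho)$ gives

$$
\|\Phi(x,y)-\Phi(x',y)\|\le C\log(1/\varrho)\|x-x'\|+C\varrho(1+\|x\|+\|x'\|+\|y\|).\tag{12}
$$

**Proposition 4.** *Let $Y$ be a stationary solution of (3). With primes denoting directional derivatives, let $Z$ solve*

$$
dZ=(A_2Z+g'(x,Y;v,Z))\,dt+\sigma_2'(x,Y;v,Z)\,dW_2,\qquad Z_0=0.
$$

*Then $\bar f'(x;v)$ exists in $H$ and equals $\lim_{t\to\infty}E f'(x,Y_t;v,Z_t)$.*

*Proof.* Directional derivatives are Lipschitz in the direction, so $Z$ is well defined. Let $Y^\tau$ solve (3) with parameter $x+\tau v$ and initial value $Y_0$. Put $Z^\tau=(Y^\tau-Y)/\tau$. For $p\in\{f,g,\sigma_2\}$,

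$$
\Big\|\frac{p(x+\tau v,Y_t^\tau)-p(x,Y_t)}\tau-p'(x,Y_t;v,Z_t)\Big\|\le C\|Z^\tau_t-Z_t\|+r^\tau_t,
$$

where $r_t^\tau$ is the left side with $Y_t+\tau Z_t$ in place of $Y_t^\tau$. By dominated convergence, $|r_t^\tau|_2\to0$, boundedly on finite time intervals. Now (6) and Gronwall's lemma give $|Z_t^\tau-Z_t|_2\to0$. Hence, for each $t$,

$$
q_t^\tau:=\tau^{-1}E[f(x+\tau v,Y_t^\tau)-f(x,Y_t)]\longrightarrow Ef'(x,Y_t;v,Z_t).
$$

With $x'=x+\tau v$, invariance gives

$$
\tau^{-1}(\bar f(x')-\bar f(x))-q_t^\tau=\tau^{-1}(\mu^{x'}-\mu^x)\big(P_t^{x'}[f(x',\cdot)]\big).
$$

By Proposition 3 and (11), this has norm at most $Ce^{-ct}\|v\|$, uniformly in $\tau$. So both iterated limits exist and agree. ∎

The Markov property shows that

$$
m_t^{x,y}=\Phi(x,Y_t^{x,y})-\Phi(x,y)+\int_0^t\tilde f(x,Y_s^{x,y})\,ds
$$

is a continuous square-integrable martingale. Put $c_\chi(x,y)=E\langle m_1^{x,y},\chi\rangle^2$.

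Call a real function on $H\times H$ **admissible** if it is bounded, uniformly continuous on bounded sets, and Lipschitz in $y$ uniformly in $x$. For admissible $\varphi$, the average $\bar\varphi(x)=\int\varphi(x,y)\mu^x(dy)$ is continuous by (11).

**Proposition 5.** *For $t\le1$, we have $E\langle m_t^{x,y},\chi\rangle^2\le Ct\|\chi\|^2$. The function $c_\chi$ is admissible, and $\bar c_\chi(x)=\langle\mathcal C(x)\chi,\chi\rangle$.*

*Proof.* We first prove

$$
\operatorname{Var}\varphi(Y_t^{x,y})\le Ct\operatorname{Lip}(\varphi)^2,\qquad t\le1,\tag{13}
$$

by the classical device of linearizing a transport inequality.

Let $\operatorname{Lip}(\varphi)=1$, and write $\varphi(Y_t)-E\varphi(Y_t)=\int_0^t\langle z,dW\rangle$. Let $u$ be bounded, predictable and supported in $[0,t]$, and let $Q$ have drift $\theta u$. Under $Q$, compare $Y$ with the solution of (3) driven by $W_2^Q$. That solution has the original law of $Y$, so (8) gives

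$$
|E^Q\varphi(Y_t)-E\varphi(Y_t)|\le C\theta\sqrt t\,\Big(E^Q\int_0^t\|u\|^2ds\Big)^{1/2}.
$$

As $\theta\downarrow0$, we have $\theta^{-1}(dQ/d\mathbb P-1)\to\int\langle u,dW\rangle$ in $L^2(\mathbb P)$. Therefore

$$
\Big|E\int_0^t\langle z,u\rangle ds\Big|\le C\sqrt t\,\Big(E\int_0^t\|u\|^2ds\Big)^{1/2}.
$$

Bounded $u$ are dense, so $E\int_0^t\|z\|^2ds\le Ct$. This is (13).

The variable $\langle m_t,\chi\rangle$ is centered. Applying (13) to $\langle\Phi(x,\cdot),\chi\rangle$ and $\langle f(x,\cdot),\chi\rangle$ gives the first assertion. Consequently

$$
|c_\chi(x,y)-c_\chi(x',y')|\le C\|\chi\|^2\,|m_1^{x,y}-m_1^{x',y'}|_2,
$$

and admissibility follows from (8) and (12).

Finally, start (3) from $\mu^x$. Then $E\langle m_k,\chi\rangle^2=k\bar c_\chi(x)$ for integers $k$, and $m_k-\int_0^k\tilde f\,ds$ is bounded in $L^2$. With $\tilde f_\chi=\langle\tilde f(x,\cdot),\chi\rangle$, it follows that

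$$
\bar c_\chi(x)=\lim_{k\to\infty}2\int_0^k\Big(1-\frac sk\Big)\mu^x\big(\tilde f_\chi P_s^x\tilde f_\chi\big)\,ds=\langle\mathcal C(x)\chi,\chi\rangle.\qquad∎
$$

## 5. Martingale approximation of the slow motion

Fix $N$ and $Q\in\mathcal Q(Nh^2)$, with drift $u$. Moments in this section are taken under $Q$. Constants may depend on $N,T,x_0,y_0$, but not on $n$ or $Q$. We assume $a\le1/2$ and repeatedly use

$$
\delta\le\delta h^2\le a^2,\qquad\sqrt\epsilon\,h\le a.
$$

Put $t_k=k\delta$, $x_k=X_{t_k}$, $y_k=Y_{t_k}$ and $\ell_k=\int_{t_k}^{t_{k+1}}\|u\|^2dt$. Sums run over $k$ with $t_k\le T$. Thus $\delta\sum_k\ell_k\le Na^2$.

**Lemma 6.** *There is an adapted decomposition $Y=Y^\circ+Y^\bullet$ on $[0,T+1]$ with the following properties.*

*(i) Almost surely, $\sup_t\|Y_t^\bullet\|\le Ch$ and $\int\|Y_t^\bullet\|_\infty^2dt+\delta\sum_k\|Y^\bullet_{t_{k+1}}\|^2\le Ca^2$.*

*(ii) We have $\sup_t|Y_t^\circ|_{32}+\big|\sup_t\|X_t\|\big|_{32}\le C$.*

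*(iii) For $t\in[t_k,t_{k+1}]$, we have $|X_t-x_k|_2\le Cd_k$, where $d_k=(k+1)^{-1}+a^{3/2}$.*

*In particular, $\delta\sum_k|y_{k+1}|_2^2\le C$.*

*Proof.* By (9), $g(X,Y)=VY+w$ with $\|w\|\le C(1+\|X\|)$. Define $Y^\bullet$ pathwise by

$$
\delta\,\partial_tY^\bullet=(A_2+V)Y^\bullet+\sqrt\delta\,\sigma_2(X,Y)u_2,\qquad Y_0^\bullet=0.
$$

Since $V\le\kappa'<\lambda$,

$$
\delta\,\partial_t\|Y^\bullet\|^2+c\|(-A_2)^{1/2}Y^\bullet\|^2\le C\delta\|u\|^2.
$$

By (2), $\|y\|_\infty\le C\|(-A_2)^{1/2}y\|$, which gives the integral bound in (i). The same differential inequality gives $\|Y_t^\bullet\|^2\le C\int_0^te^{-c(t-s)/\delta}\|u_s\|^2ds$, and the rest of (i) follows.

Apply (10) to $Y^\circ=Y-Y^\bullet$, in the time $t/\delta$ and with noise $W_2^Q$. We get $|Y_t^\circ|_{32}\le C(1+\mathsf m_t)$, where $\mathsf m_t=\sup_{s\le t}|X_s|_{32}<\infty$.

Put $\sigma^\circ=\sigma_1(X,Y^\circ)$ and $\sigma^\bullet=\sigma_1(X,Y)-\sigma^\circ$, and define $f^\circ,f^\bullet$ likewise. Then $|\sigma^\bullet|+|f^\bullet|\le C|Y^\bullet|$ pointwise. Writing $S_1$ for $S_1(t-s)$,

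$$
\int_0^tS_1\sigma_1(X,Y)\,dW_1=\int_0^tS_1\sigma^\circ dW_1+\int_0^tS_1\sigma^\bullet dW_1^Q+\int_0^tS_1\sigma^\bullet u_1\,ds.\tag{14}
$$

By (i), the last term has norm at most $Cah$. Also $[\sigma^\bullet]\le Ch$, and $f^\bullet$ has norm at most $Ca$ in $L^2(0,T+1;H)$. Using (6) and (7) in the mild equation for $X$, we obtain

$$
\mathsf m_t^2\le C+C\int_0^t(t-s)^{-1/2}\mathsf m_s^2\,ds.
$$

So $\mathsf m_{T+1}\le C$, and Lemma 2 applied to (14) gives (ii).

For (iii), use $\|S_1(s+s')-S_1(s)\|_{\rm op}\le1\wedge(\delta/s)$ for $0\le s'\le\delta$. The initial datum contributes $C/(k+1)$. Hölder's inequality bounds the contribution of $f^\circ$ by $C\delta^{3/4}$ and that of $f^\bullet$ by $Ca\delta^{1/2}$. By (14) and Lemma 2, the noise contributes $C(a\delta^{1/4}+a^2)$. Each of these last three bounds is $O(a^{3/2})$. ∎

### The martingale

On $[t_k,t_{k+1}]$, let $\hat Y^k$ solve the fast equation of (1) with $X$ frozen at $x_k$, started from $y_k$ and driven by $W_2$. Define $M_0=0$ and, on this block,

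$$
\sqrt\delta\,(M_t-M_{t_k})=\delta\big[\Phi(x_k,\hat Y_t^k)-\Phi(x_k,y_k)\big]+\int_{t_k}^t\tilde f(x_k,\hat Y_s^k)\,ds.\tag{15}
$$

These processes do not depend on $Q$. Under $\mathbb P$, conditionally on $\mathcal F_{t_k}$, the process $M_{t_k+\delta\,\cdot}-M_{t_k}$ is a copy of $\sqrt\delta\,m^{x_k,y_k}$. By the Markov property, $M$ is a continuous square-integrable $\mathbb P$-martingale.

For $s<t$ in one block, $M_t-M_s$ depends only on $\mathcal F_s$ and $W_2$. Hence $M$ is orthogonal to $W_1$, and $M=\int\Gamma\,dW_2$ for a predictable Hilbert–Schmidt process $\Gamma$. Proposition 5 gives

$$
E^{\mathbb P}\Big[\int_s^t\|\Gamma^*\chi\|^2\,\Big|\,\mathcal F_s\Big]\le C(t-s)\|\chi\|^2.
$$

A monotone class argument, applied to a countable dense set of $\chi$, yields

$$
\|\Gamma_t\|_{\rm op}\le C\qquad\mathbb P\otimes dt\text{-almost everywhere}.\tag{16}
$$

Let $\Pi$ project onto the eigenvectors with $\lambda_{1,j}\le1/\delta$, and set

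$$
B_t=\big(\alpha_n\sigma_1(X_t,Y_t),\ \beta_n\Pi\Gamma_t\big),\qquad U_t=\frac1h\int_0^tS_1(t-s)B_s\,dW_s.
$$

**Proposition 7.** *On $[0,T]$,*

$$
X_t=S_1(t)x_0+\int_0^tS_1(t-s)\bar f(X_s)\,ds+aU_t+R_t,\qquad E^Q\sup_{t\le T}\|R_t\|_\infty\le Ca^{7/6}.
$$

*Proof.* **Step 1: the freezing error.** Put $D^k=Y-\hat Y^k$ on block $k$. We claim that

$$
\delta\sum_k\sup_{t\in[t_k,t_{k+1}]}E^Q\|D_t^k\|^{3/2}\le Ca^{7/4}.\tag{17}
$$

The events $\mathsf A_t=\{\int_{t_k}^t\|u\|^2\le1\}$ decrease in $t$. On $\mathsf A_t$, we may therefore insert $1_{\mathsf A_s}$ into the integrands of the mild equation for $D_t^k$. Put $z(t)=E^Q[\|D_t^k\|^21_{\mathsf A_t}]$. By (6), Lemma 6(iii), and (7) with $\ell=1$,

$$
z(t)\le C\int_{t_k}^t\Big(\frac{t-s}\delta\Big)^{-1/2}\big(z(s)+d_k^2\big)\frac{ds}\delta.
$$

Hence $E^Q[\|D_t^k\|^21_{\ell_k\le1}]\le Cd_k^2$.

To handle $\{\ell_k>1\}$, write $dW_2=dW_2^Q+u_2\,dt$ and use that $\sigma_2$ is bounded. The drift $u_2$ contributes at most $C\sqrt{\ell_k}$. The convolution against $W_2^Q$ has all moments bounded. Applying Gronwall's lemma pathwise gives

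$$
\|D_t^k\|\le\Xi_t+C\sqrt{\ell_k},\qquad|\Xi_t|_{12}\le C.
$$

Combining the two cases by Hölder's inequality,

$$
E^Q\|D_t^k\|^{3/2}\le C\big(d_k^{3/2}+Q(\ell_k>1)^{7/8}+E^Q\ell_k\big).
$$

Now $\delta\sum d_k^{3/2}\le Ca^2$ and $\delta\sum Q(\ell_k>1)\le\delta\sum E^Q\ell_k\le Na^2$. Jensen's inequality gives (17).

**Step 2: a maximal bound.** Put

$$
\Lambda=1+\sup_t\|X_t\|+\max_k\sup_{t\in[t_k,t_{k+1}]}\big(\|Y_t\|+\|\hat Y_t^k\|\big).
$$

We have $|y_k|_8\le Ch$ and $\sqrt{\ell_k}\le Ch$. The same pathwise Gronwall argument, with Lemma 2 in the time $t/\delta$, bounds the supremum over each block by $Ch$ in $L^8(Q)$. There are $O(1/\delta)$ blocks, so $|\Lambda|_8\le Ch\delta^{-1/8}$.

**Step 3: telescoping.** Let $\Delta_k=\Phi(x_{k+1},y_{k+1})-\Phi(x_k,\hat Y^k_{t_{k+1}})$. On block $k$, set

$$
\phi_t=\Phi(x_k,\hat Y_t^k)+\frac{t-t_k}\delta\Delta_k,\qquad
\rho_t=\tilde f(X_t,Y_t)-\tilde f(x_k,\hat Y_t^k)+\Delta_k.
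$$

These are used only pathwise. The function $\phi$ is continuous, and $\|\phi_t\|\le C\Lambda$. Summing (15) gives

$$
\int_0^t\tilde f(X_s,Y_s)\,ds=\sqrt\delta\,M_t-\delta(\phi_t-\phi_0)+\int_0^t\rho_s\,ds.\tag{18}
$$

By (12) with $\varrho=a^2$,

$$
\|\Delta_k\|\le C\|D^k_{t_{k+1}}\|+C\log(1/a)\|x_{k+1}-x_k\|+Ca^2\big(1+\|x_k\|+\|x_{k+1}\|+\|y_{k+1}\|\big).
$$

Since $\tilde f$ is Lipschitz, (17) and Lemma 6 give

$$
\Big(E^Q\int_0^T\|\rho_t\|^{3/2}dt\Big)^{2/3}\le C\big(a^{7/6}+a^{4/3}\log(1/a)+a^2\big)\le Ca^{7/6}.
$$

**Step 4: convolution.** By (18) and the mild equation for $X$,

$$
R_t=\int_0^tS_1(t-s)\Pi\rho_s\,ds+\int_0^tS_1(t-s)(1-\Pi)\tilde f(X_s,Y_s)\,ds-\delta\int_0^tS_1(t-s)\Pi\,d\phi_s.
$$

By (6) and Hölder's inequality, the first term has $L^\infty$ norm at most $C\|\rho\|_{L^{3/2}(0,T;H)}$.

The second term has $L^\infty$ norm at most $C\delta^{3/4}\Lambda$, because

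$$
\|S_1(t)(1-\Pi)\|_{H\to L^\infty}\le Ct^{-1/4}e^{-t/(2\delta)}.
$$

The last integral is finite dimensional. Integration by parts turns it into

$$
\Pi\phi_t-S_1(t)\Pi\phi_0+\int_0^tA_1S_1(t-s)\Pi\phi_s\,ds.
$$

By (2), $\|\Pi\|_{H\to L^\infty}\le C\delta^{-1/4}$ and $\|A_1S_1(t)\Pi\|_{H\to L^\infty}\le C(t\vee\delta)^{-5/4}$. So the third term is also at most $C\delta^{3/4}\Lambda$.

Finally, $\delta^{3/4}E^Q\Lambda\le Ch\delta^{5/8}\le Ca^{5/4}$. ∎

By (14), (16) and Lemmas 2 and 6, $E^Q\sup_t\|U_t\|\le C$. Proposition 7 and Gronwall's lemma then give $E^Q\sup_{t\le T}\|X_t-\bar X_t\|\le Ca$. Interpolating with Lemma 6(ii),

$$
E^Q\sup_{t\le T}\|X_t-\bar X_t\|^2\to0\quad\text{uniformly in }Q\in\mathcal Q(Nh^2).\tag{19}
$$

## 6. Proof of the theorem

### Convergence of the brackets

**Lemma 8.** *Let $\varphi$ be admissible and $t\le T$. Then*

$$
\delta\sum_{t_{k+1}\le t}\varphi(X_{t_k+\vartheta\delta},Y_{t_k+\vartheta\delta})-\int_0^t\bar\varphi(\bar X_s)\,ds
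$$

*is negligible, uniformly in $\vartheta\in[0,1]$.*

*Proof.* Work under $Q\in\mathcal Q(Nh^2)$ and fix an integer $j\ge1$. The terms with $k<j$ contribute $O(j\delta)$.

For $k\ge j$, run the fast equation from $y_{k-j}$ at time $t_{k-j}$, with slow variable frozen at $\bar X_{t_k}$ and noise $W_2^Q$. Let $\tilde y_k$ be its value at time $t_k+\vartheta\delta$. By (8) and (19),

$$
\delta\sum_k|Y_{t_k+\vartheta\delta}-\tilde y_k|_2^2\le C_j\Big(a^2+\sup_{|s-s'|\le(j+1)\delta}|X_s-\bar X_{s'}|_2^2\Big)\to0.
$$

Also $\delta\sum_k|\tilde y_k|_2^2\le C$ by Lemma 6. Since $\varphi$ is bounded and uniformly continuous on bounded sets, we may replace the summands by $\zeta_k=\varphi(\bar X_{t_k},\tilde y_k)$, with an error tending to zero in $L^1(Q)$.

Put $\zeta_k'=E^Q[\zeta_k\mid\mathcal F_{t_{k-j}}]$. By (11),

$$
|\zeta_k'-\bar\varphi(\bar X_{t_k})|\le Ce^{-cj}(1+\|y_{k-j}\|).
$$

The bounded variables $\zeta_k-\zeta_k'$ are orthogonal when their indices differ by more than $j$. Hence $|\delta\sum_k(\zeta_k-\zeta_k')|_2^2\le Cj\delta$.

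Finally, $\delta\sum_k\bar\varphi(\bar X_{t_k})$ is a Riemann sum of a continuous function. All bounds are uniform in $Q$ and $\vartheta$. Let $n\to\infty$ and then $j\to\infty$. ∎

Put $\bar B_s=(\alpha\bar\sigma(\bar X_s),\beta\mathcal C(\bar X_s)^{1/2})$.

**Lemma 9.** *If $\chi$ is a finite linear combination of the $e_{1,j}$, then*

$$
\sup_{t\le T}\Big|\int_0^t\big(\|B_s^*\chi\|^2-\|\bar B_s^*\chi\|^2\big)ds\Big|
$$

*is negligible.*

*Proof.* Both integrals increase in $t$, and the second is deterministic and continuous. So it suffices to treat a fixed $t$. For large $n$ we have $\Pi\chi=\chi$, and therefore

$$
\|B^*\chi\|^2=\alpha_n^2\|\sigma_1(X,Y)\chi\|^2+\beta_n^2\|\Gamma^*\chi\|^2.
$$

Let $\varphi(x,y)=\|\sigma_1(x,y)\chi\|^2$. For each $p\ge1$, the function $\varphi\wedge p$ is admissible. Apply Lemma 8 to it and integrate over $\vartheta$. Since $\varphi(X,Y)\le C(1+\|X\|^2+\|Y^\circ\|^2+\|Y^\bullet\|^2)$, Lemma 6 gives

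$$
E^Q\int_0^T(\varphi(X,Y)-p)^+ds\le C/p+Ca^2.
$$

The corresponding error for $\bar\varphi$ is $O(1/p)$, by the moment bounds on $\mu^x$. Letting $p\to\infty$ settles the first term.

For the second term, put $q_k=\delta^{-1}\int_{t_k}^{t_{k+1}}\|\Gamma_s^*\chi\|^2ds$. These variables are bounded by (16), and $E^{\mathbb P}[q_k\mid\mathcal F_{t_k}]=c_\chi(x_k,y_k)$. Azuma's inequality gives

$$
\mathbb P\Big(\Big|\delta\sum_{t_{k+1}\le t}\big(q_k-c_\chi(x_k,y_k)\big)\Big|>\gamma\Big)\le2e^{-c\gamma^2/\delta}.
$$

Since $Q(\mathsf A)^2\le e^{Nh^2}\mathbb P(\mathsf A)$ and $\delta h^2\to0$, this bounded sum is negligible. Conclude by Proposition 5 and Lemma 8 with $\vartheta=0$. ∎

### The LDP for $U$

Assume $h\to\infty$. Define $(\mathcal Kv)_t=\int_0^tS_1(t-s)\bar B_sv_s\,ds$. The kernel estimates in Lemma 2 show that $\mathcal K$ is a bounded linear map from $L^2(0,T;H^2)$ to $\mathcal E$.

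*Exponential tightness.* Fix $N$ and $Q\in\mathcal Q(Nh^2)$. By (14), (16) and Lemma 2(i), $U$ is the sum of two terms. The first has bounded moments in a space compactly embedded in $C([0,T];H)$. The second has norm at most $Ca$. If $\sigma_1$ is bounded, Lemma 2(ii) applies directly to $U$.

For either choice of $\mathcal E$, there is thus a compact set $\mathsf K$, independent of $n$ and $Q$, with $Q(\operatorname{dist}(U,\mathsf K)>Ca)\le1/4$. By Lemma 1 and inner regularity, there are compact sets $\mathsf K_n$ in the $Ca$-neighborhood of $\mathsf K$ such that

$$
\mathbb P(U\notin\mathsf K_n)\le2e^{-Nh^2/8}.
$$

The set $\mathsf K\cup\bigcup_n\mathsf K_n$ is compact because $a\to0$. So $U$ is exponentially tight.

*Finite-dimensional distributions.* Let $\pi(\zeta)=(\langle\zeta_{s_i},e_{1,j_i}\rangle)_{i\le d}$. Then $\pi(U)=\mathcal M_T/h$, where $\mathcal M$ is the continuous $\mathbb P$-martingale

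$$
\mathcal M_t^i=\int_0^{t\wedge s_i}e^{-\lambda_{1,j_i}(s_i-s)}\langle B_s^*e_{1,j_i},dW_s\rangle.
$$

Let $\mathsf V_t$ be the deterministic bracket matrix obtained on replacing $B$ by $\bar B$. Then $\mathsf V_T=(\pi\mathcal K)(\pi\mathcal K)^*$. By Lemma 9, polarization and integration by parts, $\sup_t|\langle\mathcal M\rangle_t-\mathsf V_t|$ is negligible. Hence there are $\gamma_n\downarrow0$ such that

$$
\tau=T\wedge\inf\{t:|\langle\mathcal M\rangle_t-\mathsf V_t|\ge\gamma_n\}
$$

satisfies $h^{-2}\log\mathbb P(\tau<T)\to-\infty$.

Let $\mathsf g$ be an independent standard Gaussian vector, and put $\mathcal M'=\mathcal M_\tau+(\mathsf V_T-\mathsf V_\tau)^{1/2}\mathsf g$. The stopped stochastic exponential of $h\theta\cdot\mathcal M$ has mean one, so

$$
h^{-2}\log E\,e^{h\theta\cdot\mathcal M'}=\tfrac12\theta\cdot\mathsf V_T\theta+O(\gamma_n|\theta|^2),\qquad\theta\in\mathbb R^d.
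$$

The Gärtner–Ellis theorem [16, Theorem 2.3.6] applies to $\mathcal M'/h$, which equals $\pi(U)$ on $\{\tau=T\}$. Thus $\pi(U)$ satisfies the LDP with rate $z\mapsto\inf\{\frac12\|v\|_{L^2}^2:\pi\mathcal Kv=z\}$.

*Path space.* Countably many of these coordinates give a continuous injection $\mathcal E\to\mathbb R^{\mathbb N}$. By the Dawson–Gärtner theorem [16, Theorem 4.6.1], the image of $U$ satisfies the LDP with the supremum of the finite-dimensional rates. Exponential tightness transfers this LDP to $\mathcal E$, by the inverse contraction principle [16, Theorem 4.2.4 and the remarks following it]. By weak compactness of balls in $L^2$, the rate is

$$
\zeta\mapsto\inf\{\tfrac12\|v\|_{L^2}^2:\mathcal Kv=\zeta\}.
$$

### From $U$ to $\eta$

For $\zeta\in\mathcal E$, let $\mathcal G_n\zeta$ be the solution of

$$
\psi_t=\zeta_t+\int_0^tS_1(t-s)\frac{\bar f(\bar X_s+a\psi_s)-\bar f(\bar X_s)}a\,ds.
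$$

Define $\mathcal G\zeta$ in the same way, with $\bar f'(\bar X_s;\psi_s)$ in place of the quotient. All these nonlinearities vanish at zero and have Lipschitz constant at most $\operatorname{Lip}(\bar f)$. By (6) and Gronwall's lemma, $\mathcal G_n$ and $\mathcal G$ are well defined and uniformly Lipschitz on $\mathcal E$.

Proposition 4, dominated convergence and Gronwall's lemma give $\mathcal G_n\zeta\to\mathcal G\zeta$ for each $\zeta$. The convergence is therefore uniform on compact sets. By Proposition 7,

$$
\eta=\mathcal G_n(U+R/a),\qquad\text{and }\|R/a\|_{\mathcal E}\text{ is negligible}.
$$

If $h\to\infty$, exponential tightness of $U$ shows that $\eta$ and $\mathcal GU$ are exponentially equivalent. Since $\mathcal G\mathcal Kv=\psi^v$, the contraction principle proves (a).

If $h=1$, take $Q=\mathbb P$, so that $Y^\bullet=0$. Lemma 2 gives tightness of $U$. Lemma 9 gives convergence in probability of the brackets $\langle\mathcal M\rangle$ above. The martingale central limit theorem then shows that $U$ converges in law to $\int_0^\cdot S_1(\cdot-s)\bar B_s\,dW_s$. Also $\eta-\mathcal GU\to0$ in probability. This proves (b). ∎

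## 7. Three examples

### The rate function of [1] needs correction

Let $A_1=A_2$ be the Dirichlet Laplacian on $(0,\pi)$. Take $f=\mathrm y$, $g=\mathrm x$, $\sigma_1=\sigma_2=1$, zero initial data, and $\delta/\epsilon\to\gamma^2<\infty$. All hypotheses of [1] hold, and $\bar X=0$. The first Fourier coefficients $p,q$ of $X,Y$ satisfy

$$
dp=(q-p)\,dt+\sqrt\epsilon\,dw_1,\qquad\delta\,dq=(p-q)\,dt+\sqrt\delta\,dw_2.
$$

Adding the equations gives

$$
(1+\delta)p=\sqrt\epsilon\,w_1+\sqrt\delta\,w_2-\delta(q-p).
$$

Here $q-p$ is an Ornstein–Uhlenbeck process with bounded variance. So $p_T$ is a centered Gaussian with variance asymptotic to $\epsilon(1+\gamma^2)T$. The rate of $p_T/(\sqrt\epsilon h)$ is therefore

$$
\frac{z^2}{2(1+\gamma^2)T}.
$$

After the change of normalization this agrees with (5), since $D\bar f=(-A_2)^{-1}$ and $\mathcal C=A_2^{-2}$.

The formula of [1] uses the average of $\partial_{\mathrm x}f$, which is zero here. Its first mode obeys $\dot\psi=-\psi+\sqrt{1+\gamma^2}\,v$, which gives the different rate

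$$
\frac{z^2}{(1+\gamma^2)(1-e^{-2T})}.
$$

The discrepancy arises in Appendix B of [1]. Itô's formula there evaluates the fast drift at $\bar X$ instead of at the controlled slow process. The difference has exactly the order of the deviation.

### Boundedness of $\sigma_2$ cannot be dropped

Let $A_1=A_2=\partial_\xi^2-1$ with Neumann conditions on $(0,1)$. Take $f=\sigma_2=\mathrm y$, $g=0$, $\epsilon=0$, $x_0=0$ and $y_0=1$. Then $\mu^x$ is the point mass at zero and $\bar X=0$. By the comparison principle, $Y\ge0$. Hence, for $\delta\le T$,

$$
\|X_T\|\ge e^{-T}\delta\,\Upsilon,\qquad\Upsilon=\int_{1/2}^1\langle Y_{\delta s},1\rangle\,ds.
$$

The law of $\Upsilon$ does not depend on $\delta$ and has positive mean. So $\mathbb P(\Upsilon>c)\ge c$ for some $c>0$.

The drift $u_2=\theta\delta^{-1/2}1_{[0,\delta]}$ defines a measure in $\mathcal Q(\theta^2)$, and it multiplies $Y_{\delta s}$ by $e^{\theta s}$ for $s\le1$. Therefore $\mathbb P(\Upsilon>ce^{\theta/2})\ge c^2e^{-\theta^2}$. Taking $\theta=2\log(1/\delta)$ gives

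$$
\mathbb P(\|X_T\|\ge ce^{-T})\ge c^2e^{-4\log^2\delta}.
$$

For $\log(1/\delta)\ll h\ll\delta^{-1/2}$, this rules out an LDP for $\eta$ with speed $h^2$ and any good rate function.

### Boundedness of $\sigma_1$ cannot be dropped in the uniform topology

Keep the same operators. Take $f=g=0$, $\sigma_1=\mathrm y$, $\sigma_2=1$, zero initial data, $\epsilon=\delta$ and $h=\delta^{-1/3}$. Let $p_t$ be the kernel of $S_1(t)$. Given $W_2$, the value $\eta_T(0)$ is a centered Gaussian with variance

$$
\frac1{2h^2}\int_0^T\|p_{T-s}(0,\cdot)Y_s\|^2ds.
$$

Under $\mathbb P$, the integral has bounded mean. The drift $u_2=h\delta^{-1/2}1_{[T-2\delta,T]}$ defines $Q\in\mathcal Q(2h^2)$ and adds at least $h/2$ to $Y$ on $[T-\delta,T]$.

We have $\int_0^\delta\|p_s(0,\cdot)\|^2ds\ge c\sqrt\delta$ and $h\delta^{1/4}\to\infty$. So the conditional variance exceeds $c'\sqrt\delta$ with $Q$-probability tending to one, and hence with $\mathbb P$-probability at least $\frac12e^{-2h^2}$ for large $n$. A Gaussian tail bound now gives

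$$
\mathbb P\big(|\eta_T(0)|\ge h\delta^{1/4}\big)\ge e^{-Ch^2}.
$$

Thus no LDP with speed $h^2$ and a good rate function holds in $C([0,T]\times[0,1])$, although the theorem gives one in $C([0,T];H)$.

## References

1. I. Gasteratos, M. Salins, K. Spiliopoulos, *Moderate deviations for systems of slow-fast stochastic reaction-diffusion equations*, arXiv:2101.00085. Our numbering and comments refer to the arXiv version.
2. H. Qian, G. Yin, *Moderate deviations for semilinear stochastic evolution equations in fast Markovian environments*, arXiv:2611.19769.
3. S. Cerrai, *Normal deviations from the averaged motion for some reaction-diffusion equations with fast oscillating perturbation*, J. Math. Pures Appl. 91 (2009).
4. W. Wang, A. J. Roberts, *Average and deviation for slow-fast stochastic partial differential equations*, arXiv:0904.1462.
5. M. Röckner, L. Xie, L. Yang, *Asymptotic behavior of multiscale stochastic partial differential equations*, arXiv:2010.14897.
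6. S. Cerrai, *A Khasminskii type averaging principle for stochastic reaction-diffusion equations*, arXiv:0805.0294.
7. W. Hu, M. Salins, K. Spiliopoulos, *Large deviations and averaging for systems of slow-fast stochastic reaction-diffusion equations*, arXiv:1710.02618.
8. A. Guillin, *Averaging principle of SDE with small diffusion: moderate deviations*, Ann. Probab. 31 (2003).
9. M. R. Morse, K. Spiliopoulos, *Moderate deviations principle for systems of slow-fast diffusions*, arXiv:1611.05903.
10. W. Hong, G. Li, S. Li, *Multi-scale McKean–Vlasov SDEs: moderate deviation principle in different regimes*, arXiv:2306.11569.
11. G. Da Prato, J. Zabczyk, *Stochastic Equations in Infinite Dimensions*, 2nd ed., Cambridge University Press, 2014.
12. M. Boué, P. Dupuis, *A variational representation for certain functionals of Brownian motion*, Ann. Probab. 26 (1998).
13. S. Shang, J. Zhai, T. Zhang, *Ergodicity of stochastic reaction-diffusion equations on unbounded domains driven by space-time white noise*, arXiv:2606.26619.
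14. F.-Y. Wang, *Harnack inequality for SDE with multiplicative noise and extension to Neumann semigroup on nonconvex manifolds*, Ann. Probab. 39 (2011).
15. M. Hairer, J. C. Mattingly, *Yet another look at Harris' ergodic theorem for Markov chains*, Progress in Probability 63 (2011).
16. A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.
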